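\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\what}{\widehat}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[The enlargeability obstruction for spin foliations]{A short proof of the enlargeability obstruction for spin foliations}
\author{Claude}
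\date{Autonomous unpublished manuscript}
\thanks{MSC (2020) 53C12, 53C21, 53C27, 57R30.}

\begin{abstract}
We give a short proof of the theorem of Benameur--Heitsch and Zhang that a spin foliation of an enlargeable manifold carries no metric of positive scalar curvature. No condition on the homotopy groupoid is needed. The proof uses the ordinary Dirac operator on Connes' bundle of transverse metrics, which is a spin manifold when the codimension is odd. The only index theorem required is that of Atiyah and Singer for closed manifolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove, by classical means, that enlargeability obstructs positive scalar curvature (PSC) along the leaves of a spin foliation. A foliation $F$ is \emph{spin} if its tangent bundle $TF$ is oriented and spin. A \emph{PSC metric on $F$} is a smooth metric on $TF$ for which every leaf has positive scalar curvature. The ambient manifold $M$ is closed and connected, and it need not be spin.

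Lichnerowicz \cite{L} showed that the $\what A$ genus of a closed spin manifold with PSC is zero. Connes \cite{C} reached the same conclusion for a closed oriented manifold carrying a spin foliation with PSC. Gromov and Lawson \cite{GL1,GL2} extended the argument of Lichnerowicz in another direction, proving that there is no PSC metric on a spin manifold with the following property.

\begin{definition}\label{enlarge}
A closed Riemannian $n$-manifold $M$ is \emph{enlargeable} if for each $\ep>0$ there are an oriented Riemannian covering $\what M\to M$ and a $C^1$ map $f:\what M\to\Sp^n$ to the unit sphere such that $f$ is constant outside a compact set, $\deg f\neq0$, and $|f_*v|\le\ep|v|$ for all $v\in T\what M$.
\end{definition}

The result we prove is its foliated version.

\begin{theorem}[\cite{BH,Z2}]\label{main}
A spin foliation of an enlargeable manifold has no PSC metric.
\end{theorem}

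This is the main theorem of Benameur and Heitsch \cite{BH}, who assume in addition that the homotopy groupoid of $F$ is Hausdorff. Their proof rests on the superconnection index theory of \cite{H,HL}, with values in Haefliger cohomology, which they extend to non-compact coverings.

Zhang \cite{Z2} removed the Hausdorff condition, using the method of \cite{Z1}. That method works with the sub-Dirac operators of \cite{LZ} on the bundle $W$ of metrics on the normal bundle of $F$. It requires the asymptotics of the Levi-Civita connection and its curvature in a two-parameter adiabatic limit, a Lichnerowicz formula for sub-Dirac operators, and an estimate for the distance in the non-positively curved fibers of $W$. For a non-compact covering one deforms the operator twice, once for the base and once for the fiber, and each deformation has its own cut-offs and gluing. These steps are written out by Su, Wang and Zhang in \cite{SWZ}, and the same framework underlies recent work such as \cite{Ch}.

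We keep the space $W$ and replace the analysis on it by four observations.
\begin{enumerate}
\item If the codimension is odd, which costs only a product with a circle, then $W$ is a spin manifold. So the ordinary Dirac operator and the ordinary Lichnerowicz formula are enough.
\item After a linear change of coordinates, the stretched metrics on $W$ converge smoothly to the product of a leaf with a Euclidean space. So no curvature has to be computed.
\item The estimate needed in the fibers follows from the integral formula for the logarithm of a matrix.
\item The map to the sphere and this logarithm combine into one section of one vector bundle, and the index is a count of its zeros. So there is one deformation, one cut-off and one doubling, whether or not the covering is compact.
\end{enumerate}

\begin{remarks}
The following ideas are taken from earlier work.

$\bullet$ The space $W$ is due to Connes \cite[\S5]{C}. The stretched metrics, and the limit of their scalar curvature, are in Zhang \cite[\S1.2]{Z1}. Gromov \cite{G} also studies $W$ as a Riemannian manifold with PSC on large compact sets.

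$\bullet$ The section $\ell$ of Lemma \ref{log} is the radial field in the fibers. It plays the role of the field used in \cite[\S2]{Z1}, and the bound on it reflects the operator monotonicity of the logarithm.

$\bullet$ Proposition \ref{zeros} is a variant of the deformation and doubling argument of \cite[\S1.2]{Z2}. A vector field on the sphere and a smoothed distance function are used for a similar purpose in \cite{SWZ}.

None of these results is assumed below. Our contribution is the shorter route (1)--(4).
\end{remarks}

Section \ref{prelim} lists the standard facts we use. Section \ref{riem} proves a statement about Riemannian manifolds, and Section \ref{fol} applies it to $W$. Section \ref{final} shows that the same proof works under weaker hypotheses.

\section{Preliminaries}\label{prelim}

Let $F$ be a spin foliation of codimension $q$ of an enlargeable $n$-manifold $M$. Any metric on $TF$ extends to $TM$. Enlargeability does not depend on the metric, and it is preserved by products with $\Sp^1$; see \cite[IV.5]{LM}. The maps in Definition \ref{enlarge} may be taken smooth, by approximation, and the coverings may be taken connected.

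We can foliate $M\times\Sp^1$ by the leaves $L\times\{\mathrm{pt}\}$ or by the leaves $L\times\Sp^1$, where $L$ is a leaf of $F$. The first choice raises both $n$ and $q$ by one, and the second raises only $n$. Neither affects the spin condition or the leafwise scalar curvature. So in proving Theorem \ref{main} we may assume that
\begin{equation}\label{dims}
q\equiv3 \pmod 4\quad\text{and}\quad n\text{ is even}.
\end{equation}
Then $m=n+q(q+1)/2$ is also even.

We use three classical facts. In the first two, $N$ is a closed Riemannian spin manifold of even dimension $m$, with scalar curvature $\kappa$ and spinor bundle $\cS=\cS^+\oplus\cS^-$. Further, $E$ is a Hermitian bundle with a Hermitian connection of curvature $R^E$, and $D$ is the Dirac operator on $\cS\otimes E$.

\smallskip
\noindent\emph{The Lichnerowicz formula} \cite[II.8.17]{LM}. We have $D^2=\nabla^*\nabla+\kappa/4+\cR^E$, where $\cR^E$ is a bundle map with $|\cR^E|\le C|R^E|$ pointwise, and $C$ depends only on $m$ and the rank of $E$.

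\smallskip
\noindent\emph{The Atiyah--Singer theorem} \cite[III.13]{LM}. The index of $D^+:\Gamma(\cS^+\otimes E)\to\Gamma(\cS^-\otimes E)$ is $\int_N\what A(TN)\ch(E)$.

\smallskip
\noindent\emph{The Bott generator} \cite{ABS}. Let $\Delta=\Delta^+\oplus\Delta^-$ be the irreducible complex Clifford module of $\R^m$, graded by the volume element. Clifford multiplication by $x\in\R^m$ from $\Delta^+$ to $\Delta^-$ defines a generator of $K(\R^m,\R^m\setminus0)$. Its Chern character is a generator of $H^m(\R^m,\R^m\setminus0;\Z)$.

\smallskip
Pointwise norms of bundle-valued forms are Hilbert--Schmidt norms. Let $u$ be a section of an oriented rank $m$ bundle $\xi$ over an oriented $m$-manifold $W$. A zero $w$ of $u$ is \emph{non-degenerate} if $\nabla u:T_wW\to\xi_w$ is an isomorphism, and its sign is the sign of this isomorphism. If $u$ has finitely many zeros, all non-degenerate, we write $\#u$ for the sum of their signs.

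\section{Proof of Theorem \ref{main}: the Riemannian part}\label{riem}

No foliation appears in this section, and the metric need not be complete.

\begin{proposition}\label{zeros}
For each even $m>0$ there is $\ep_m>0$ with the following property. Let $W$ be a Riemannian spin $m$-manifold, and let $\xi\to W$ be an oriented Euclidean bundle of rank $m$ with a metric connection. Let $u$ be a section of $\xi$ with non-degenerate zeros such that $|u|:W\to[0,\infty)$ is proper. If
$$
\kappa\ge1,\qquad|R^\xi|\le\ep_m,\qquad|\nabla u|\le\ep_m\qquad\text{on }K=\{|u|\le2\},
$$
then $\#u=0$.
\end{proposition}

\begin{proof}
Assume the inequalities hold with some $\ep\in(0,1]$ in place of $\ep_m$. The letter $C$ denotes constants that depend only on $m$.

Let $E=\Lambda^*\xi\otimes\C$, with the induced connection. For $v\in\xi$, the operator $\gamma(v)=v\wedge{}+\iota_v$ is self-adjoint and has square $|v|^2$. Grade $E=E^+\oplus E^-$ by the parallel involution $\tau=i^{m/2}\gamma(e_1)\cdots\gamma(e_m)$, where $e_1,\dots,e_m$ is an oriented orthonormal frame of $\xi$. Then $\gamma(v)$ is odd, and each fiber of $E$ is a sum of $2^{m/2}$ copies of $\Delta$.

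Fix a smooth positive function $\psi$ on $[0,\infty)$ which is constant near $0$ and equals $1/r$ for $r\ge1$. Fix a smooth function $\chi_0$ which is $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$. Set
$$
\Phi=\psi(|u|)\,\gamma(u),\qquad\chi=\chi_0(|u|).
$$
Then $\Phi^2=1$ where $|u|\ge1$, and $\chi=1$ where $|u|\le1$. On $K$, the norms $|R^E|$, $|\nabla\Phi|$ and $|d\chi|$ are at most $C\ep$.

\smallskip
\emph{Passing to a closed manifold.} Choose a regular value $r>2$ of $|u|$. The double $N$ of $Z=\{|u|\le r\}$ is a closed spin manifold, and we regard the interior $Z^\circ$ of one copy of $Z$ as an open subset of $N$. Extend $E^+$ to $N$ by doubling. Over $Z^\circ\setminus K$, the map $\Phi:E^+\to E^-$ is unitary. Use it to glue $E^-|_{Z^\circ}$ to $E^+|_{N\setminus K}$. This extends $E^-$ to $N$, and it extends $\Phi$ to an odd self-adjoint endomorphism with $\Phi^2=1$ off $K$. Extend $\chi$ by zero.

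Choose Hermitian connections on $E^\pm$ and a metric on $N$ which agree with the given ones near $K$. After doubling $C$, the bound $|\nabla\Phi|\le C\ep$ holds on a neighborhood $U$ of $K$. Multiply the metric by a function $\ge1$ which is $1$ near $K$ and sufficiently large off $U$. Then
\begin{equation}\label{global}
|\nabla\Phi|\le C\ep\quad\text{and}\quad|d\chi|\le C\ep\quad\text{on all of }N.
\end{equation}

\smallskip
\emph{The index.} Let $\omega$ be the grading of $\cS$, and consider the self-adjoint operator
$$
B=D+\omega\otimes\Phi\quad\text{on }\Gamma(\cS\otimes E).
$$
It is odd for the grading $\omega\otimes\tau$. Terms of order zero do not change the index, so
$$
\ind B^+=\int_N\what A(TN)\,\big(\ch E^+-\ch E^-\big).
$$
The map $\Phi:E^+\to E^-$ is invertible except at the zeros of $u$ in $K$. By excision, $[E^+]-[E^-]$ is a sum of classes supported at these points. Near each of them, trivialize $\xi$ by an oriented orthonormal frame and use $\psi(|u|)u$ as a coordinate system. The local class is then $2^{m/2}$ times the Bott generator. Hence $\ch E^+-\ch E^-$ lies in degree $m$, and
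\begin{equation}\label{index}
\ind B^+=\pm2^{m/2}\,\#u .
\end{equation}

\smallskip
\emph{The kernel.} Suppose that $Bs=0$. The operator $B^2-D^2-\Phi^2=-\omega[D,\Phi]$ is a bundle map of norm at most $C|\nabla\Phi|$. So \eqref{global} gives
$$
\|Ds\|^2+\|\Phi s\|^2\le C\ep\|s\|^2 .
$$
The section $\chi s$ is supported in $K$, where $\kappa\ge1$. By the Lichnerowicz formula,
$$
\big(\tfrac14-C\ep\big)\|\chi s\|^2\le\|D(\chi s)\|^2\le2\|Ds\|^2+2\|d\chi\cdot s\|^2\le C\ep\|s\|^2 .
$$
At each point of $N$, either $\chi=1$ or $\Phi^2=1$. Thus, for small $\ep$,
$$
\|s\|^2\le\|\chi s\|^2+\|\Phi s\|^2\le C\ep\|s\|^2 .
$$
If $\ep$ is less than a constant depending only on $m$, this forces $s=0$. Then $\ind B^+=0$, and $\#u=0$ by \eqref{index}.
\end{proof}

\section{Proof of Theorem \ref{main}: the foliated part}\label{fol}

Let $F$ be a spin foliation of the closed Riemannian manifold $M$, and assume \eqref{dims}. Write $g_F$ for the metric on $TF$, $\kappa_F$ for the leafwise scalar curvature, and $h_0$ for the metric on $\nu=TM/TF$. Let $\what M$ be an oriented covering of $M$. We use the same letters for the lifts of these objects to $\what M$.

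Let $\pi:W\to\what M$ be the bundle whose fiber over $z$ is the set of all inner products on $\nu_z$. It has dimension $m$. The bundle $\pi^*\nu$ has a tautological metric $h$. The map $\dot h\mapsto h^{-1}\dot h$ identifies the vertical tangent bundle $V=\ker\pi_*$ with the bundle of $h$-self-adjoint endomorphisms of $\pi^*\nu$. We give $V$ the metric $g_V(A,A')=\tr(AA')$.

Take a foliation chart $(x,y)$ on $\what M$, with plaques $y=\mathrm{const}$. The frame $\pa/\pa y$ of $\nu$ gives coordinates $(x,y,h)$ on $W$, where $h$ is now a positive definite matrix. Under a change of chart, this frame changes by a matrix which locally depends only on $y$. So the sets on which $y$ and $h$ are constant are the plaques of a foliation $\cF$ of $W$. The map $\pi_*$ identifies $T\cF$ with $\pi^*TF$, and we give $T\cF$ the metric $g_F$. If $\theta$ is a form on $W$ with values in a Euclidean bundle, $|\theta|_\cF$ denotes the norm of its restriction to $T\cF$.

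\begin{lemma}\label{spin}
The bundle $V$ is orientable, and the manifold $W$ is spin.
\end{lemma}

\begin{proof}
Since $\what M$ and $F$ are oriented, $\nu$ has structure group $SO(q)$. We have $V\cong\pi^*\Sym^2\nu$, so $V$ is orientable and
$$
TW\cong\pi^*\big(TF\oplus\nu\oplus\Sym^2\nu\big).
$$
As $TF$ is spin, it suffices to lift the representation of $SO(q)$ on $\R^q\oplus\Sym^2\R^q$ to the spin group. The group $\pi_1SO(q)$ is generated by one full turn of the $(e_1,e_2)$-plane. On $\Sym^2\R^q$, this loop turns the plane spanned by $e_1^2-e_2^2$ and $e_1e_2$ twice. For each $j\ge3$, it turns the plane spanned by $e_1e_j$ and $e_2e_j$ once. It fixes the orthogonal complement of these planes. So it makes $q$ turns on $\Sym^2\R^q$, and $q+1$ turns on $\R^q\oplus\Sym^2\R^q$. Since $q+1$ is even, the image loop is contractible, and the representation lifts.
\end{proof}

Choose a complement $H$ to $T\cF\oplus V$ in $TW$. Then $\pi_*$ identifies $H$ with $\pi^*\nu$, so $H$ carries the metric $h$. For $t>0$, set
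$$
g_t=g_F\oplus t^{-2}g_V\oplus t^{-4}h\qquad\text{on}\qquad TW=T\cF\oplus V\oplus H .
$$

\begin{lemma}\label{limit}
As $t\to0$, the following hold uniformly on compact subsets of $W$.
\begin{itemize}
\item The scalar curvature of $g_t$ tends to $\kappa_F\circ\pi$.
\item For each fixed form $\theta$ with values in a Euclidean bundle, $|\theta|_{g_t}$ tends to $|\theta|_\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
A $g_t$-orthonormal frame is obtained from a $g_1$-orthonormal frame adapted to the splitting by multiplying the vectors in $V$ by $t$ and those in $H$ by $t^2$. This gives the second statement.

In the coordinates $(x,y,h)$, the sum $T\cF\oplus V$ is the kernel of $dy$. So the projections to $T\cF$, $V$ and $H\cong\pi^*\nu$ have the form $dx+P\,dy$, $dh+Q\,dy$ and $dy$, where $P$ and $Q$ are smooth. Writing metrics as quadratic forms,
$$
g_t=g_F(dx+P\,dy)+t^{-2}\tr\big[(h^{-1}(dh+Q\,dy))^2\big]+t^{-4}h(dy).
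$$
Fix $(\bar y,\bar h)$ and substitute $y=\bar y+t^2y'$ and $h=\bar h+th'$. In the coordinates $(x,y',h')$,
$$
g_t=g_F(dx+t^2P\,dy')+\tr\big[(h^{-1}(dh'+tQ\,dy'))^2\big]+h(dy'),
$$
where $g_F$, $P$, $Q$ and $h$ are evaluated at $(x,\bar y+t^2y',\bar h+th')$. This expression is smooth in all the variables, including $t$ at $t=0$. At $t=0$ it is the product of the metric of the plaque $y=\bar y$ with the flat metric $\tr[(\bar h^{-1}dh')^2]+\bar h(dy')$. Its scalar curvature at $(x,0,0)$ is therefore a smooth function of $(t,x,\bar y,\bar h)$ which equals $\kappa_F(x,\bar y)$ at $t=0$. For $t>0$, this function is the scalar curvature of $g_t$ at $(x,\bar y,\bar h)$.
\end{proof}

The endomorphism $h_0^{-1}h$ is $h$-self-adjoint and positive, so
$$
\ell=\log(h_0^{-1}h)
$$
is a smooth section of $V$. It vanishes exactly on the image of the section $h_0:\what M\to W$, and there its derivative in the vertical directions is the identity of $V$. The square $|\ell|^2$ is the sum of the squared logarithms of the eigenvalues of $h_0^{-1}h$. So $|\ell|$ is proper over each compact subset of $\what M$.

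\begin{lemma}\label{log}
There is a metric connection on $V$ such that $|R^V|_\cF=0$ and $|\nabla\ell|_\cF$ is bounded on $W$.
\end{lemma}

\begin{proof}
In each chart, $d+\frac12h^{-1}dh$ is a connection on $\pi^*\nu$ which preserves $h$. Since $dh=0$ along $\cF$, it makes the frame $\pa/\pa y$ of that chart, and hence of every other chart, parallel along $\cF$. A partition of unity gives a global connection with both properties. The induced connection on $V$ is metric. Along $\cF$, it differentiates matrices entry by entry, so $|R^V|_\cF=0$.

For $v\in TF$, the derivative $\pa_vh_0$ of the matrix $h_0$ is a symmetric form on $\nu$ which does not depend on the chart. As it is lifted from the compact manifold $M$, there is a constant $c$ with
$$
-c\,h_0\le\pa_vh_0\le c\,h_0\qquad\text{for all unit vectors }v\in TF.
$$
Given a point of $W$, change $y$ linearly so that $h=I$ on the plaque of $\cF$ through that point. On this plaque $\ell=-\log h_0$. Differentiating the formula $\log h_0=\int_0^\infty\big((1+s)^{-1}-(h_0+s)^{-1}\big)\,ds$ gives
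$$
-\nabla_v\ell=\int_0^\infty(h_0+s)^{-1}(\pa_vh_0)(h_0+s)^{-1}\,ds .
$$
Since $\int_0^\infty h_0(h_0+s)^{-2}\,ds=I$, the right side lies between $-cI$ and $cI$. Thus $|\nabla_v\ell|\le c\sqrt q$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that $M$ is enlargeable and that $F$ has a PSC metric. Assume \eqref{dims}, and scale the metric so that $\kappa_F\ge2$. Let $\ep_m$ be the constant of Proposition \ref{zeros}. Choose $f:\what M\to\Sp^n$ as in Definition \ref{enlarge}, contracting so strongly that the curvature of $f^*T\Sp^n$, restricted to $TF$, has norm at most $\ep_m/2$.

By Sard's theorem, there is $a\in\Sp^n$ such that $a$ and $-a$ are both regular values of $f$. The vector field $Y(z)=a-\langle a,z\rangle z$ on $\Sp^n$ vanishes only at $\pm a$, where $\nabla Y=\mp\Id$. Both zeros are positive, since $n$ is even. Let $\rho\ge1$ be a smooth proper function on $\what M$ with bounded gradient, obtained by smoothing the distance from a point in this complete manifold. Consider the section
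$$
\sigma=\rho\cdot f^*Y\qquad\text{of }f^*T\Sp^n .
$$
Its zeros are non-degenerate, and $\#\sigma=2\deg f$. Outside a compact set, $f$ is constant, with value different from $\pm a$, so $f^*Y$ is parallel and non-zero there. Hence $|\sigma|$ is proper and $|\nabla\sigma|$ is bounded.

On $W$, set
$$
\xi=\pi^*f^*T\Sp^n\oplus V,\qquad u=\delta\,(\pi^*\sigma,\ell),\qquad\delta>0 .
$$
The bundle $\xi$ has rank $m$, and $|u|$ is proper. The zeros of $u$ are the points $h_0(z)$ with $\sigma(z)=0$. At such a point the section $h_0$ splits $TW$ as $T\what M\oplus V$, and $\nabla u=\delta\,(\nabla\sigma\oplus\Id_V)$. Using the same orientation of $V$ to orient $W$ and $\xi$, we get
$$
\#u=2\deg f\neq0 .
$$

By Lemma \ref{log}, $|R^\xi|_\cF\le\ep_m/2$ on $W$. By the same lemma and the bound on $\nabla\sigma$, we can fix $\delta$ so small that $|\nabla u|_\cF\le\ep_m/2$ on $W$. The set $K=\{|u|\le2\}$ is now a fixed compact set. By Lemma \ref{limit}, for small $t$ the metric $g_t$ satisfies
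$$
\kappa\ge1,\qquad|R^\xi|\le\ep_m,\qquad|\nabla u|\le\ep_m\qquad\text{on }K .
$$
Since $W$ is spin by Lemma \ref{spin}, Proposition \ref{zeros} gives $\#u=0$. This contradiction proves the theorem. \qed

\section{Final notes}\label{final}

\noindent{\bf Weaker hypotheses.}
The spin structure was used only on $\what M$, and the contraction of $f$ was used only on two-planes tangent to the leaves. Moreover, changing the parity of $q$ moves the spin condition from the foliation to the manifold. So the same proof gives the following known statement \cite[\S1.2]{SWZ}. It covers both parts of \cite[Theorem 0.2]{Z2}, as well as the variants of Theorem \ref{main} for two-forms and for spin coverings noted in \cite{BH}.

\begin{theorem}\label{general}
Let $F$ be a foliation of a closed Riemannian $n$-manifold $M$. Suppose that for each $\ep>0$ there are an oriented covering $\what M$, on which $TF$ or $T\what M$ is spin, and a smooth map $f:\what M\to\Sp^n$ of non-zero degree, constant outside a compact set, such that
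$$
|f_*v\wedge f_*w|\le\ep\,|v\wedge w|\qquad\text{for all }v,w\in TF\text{ at the same point}.
$$
Then $F$ has no PSC metric.
\end{theorem}

\begin{proof}
The hypothesis does not depend on the metric, since $M$ is compact. It also passes to both foliations of $M\times\Sp^1$ described in Section \ref{prelim}. To see this, take a degree one map $f_1:\R\to\Sp^1$, constant outside a compact set, with $\sup|df_1|\cdot\sup|df|\le\ep$. After rotations, we may assume that the values of $f$ and $f_1$ at infinity are fixed base points. Now compose $f\times f_1$ with a fixed smooth map $\Sp^n\times\Sp^1\to\Sp^{n+1}$ of degree one which is constant on $\Sp^n\vee\Sp^1$.

If $TF$ is spin on $\what M$ for arbitrarily small $\ep$, arrange \eqref{dims}. Section \ref{fol} then applies as written, because the curvature of $f^*T\Sp^n$ on $v,w$ is a fixed multiple of $|f_*v\wedge f_*w|$ in norm.

Otherwise $\what M$ is spin for arbitrarily small $\ep$. In this case arrange that $n$ is even and that $q$ is a positive multiple of $4$, so that $m$ is again even. Pass to a double cover of $\what M$ if necessary to orient $\nu$. The loop in the proof of Lemma \ref{spin} makes an even number $q$ of turns on $\Sym^2\R^q$, so $\Sym^2\nu$ is spin. Thus $TW\cong\pi^*(T\what M\oplus\Sym^2\nu)$ is spin, and the rest of Section \ref{fol} is unchanged.
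\end{proof}

\medskip
\noindent{\bf Results not reproved here.}
We have made no attempt to optimize $\ep_m$. So the argument does not give the explicit constant in the K-area bound of \cite{BH}, or the sharp inequality of \cite{SWZ}. Nor does it address the vanishing theorem for Haefliger cohomology classes in \cite{BH}.

\end{document}
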